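\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AI}{\operatorname{AInn}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Hil}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ql}{\mathfrak q(\ell^2)}
\newcommand{\sa}{A_{\rm sa}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}[1][Proof.]{\noindent{\it #1}\ }{\hfill$\square$\par\vspace{3mm}}

\title{Homogeneity of the pure state space for uncountable families of states}
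\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many mutually inequivalent pure states of a separable $C^*$-algebra can be sent to prescribed equivalence classes by one automorphism. Provided the GNS kernels agree, an asymptotically inner automorphism does this for every family of cardinality less than an explicit uncountable cardinal $\kk$, which does not depend on the algebra. On every separable $C^*$-algebra not of type I, there are two families of cardinality $\kk$ that no automorphism matches. Under Martin's axiom $\kk=2^{\aleph_0}$. We also obtain a matching theorem for continuous families, such as families indexed by the Cantor set.
\end{abstract}

\section{Introduction}

Let $A$ be a separable $C^*$-algebra and $\U(A)$ its unitary group, a unit being adjoined if necessary. We write $\AI(A)$ for the group of asymptotically inner automorphisms $\lim_{r\to\infty}\Ad u(r)$ given by continuous paths $u$ in $\U(A)$ with $u(0)=1$. Extending work of Powers \cite{Pow} and of Futamura, Kataoka and Kishimoto \cite{FKK}, Kishimoto and Sakai \cite{KS} proved that for nuclear $A$ this group acts transitively on the pure states with a given GNS kernel. They also treated finite families of inequivalent pure states. Nuclearity was removed by Kishimoto, Ozawa and Sakai \cite{KOS}.

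For infinite families one cannot prescribe the states themselves, because automorphisms preserve weak$^*$ limits, but one may try to prescribe their equivalence classes. Let us say that $\alpha$ {\em matches} $(\vp_i)_{i\in I}$ with $(\psi_i)_{i\in I}$ if $\vp_i\alpha$ is equivalent to $\psi_i$ for every $i$. Two countable families of mutually inequivalent pure states of a simple $A$ can always be matched. This is \cite[Theorem 7.5]{FKK} combined with \cite{KOS}, as recorded by Akemann and Weaver \cite{AW}, who credit Kishimoto. See \cite{Vac} for a refinement and \cite{CF} for a forcing version for finite families. We know of no earlier matching theorem for arbitrary families of an uncountable cardinality.

We shall find the exact bound. Recall that $\mathfrak q_0$ is the least cardinality of a set of reals having a subset that is not relatively $F_\sigma$. We need the analogue modulo $\ell^2$. Call a subset of $[0,1]^{\N}$ {\em saturated} if it is a union of congruence classes modulo $\ell^2$. Let $\ql$ be the least cardinality of a set $\Theta\subset[0,1]^{\N}$ of mutually incongruent points that has a subset not of the form $\Theta\cap B$ with $B$ a saturated $F_\sigma$ set. Put
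$$
\kk=\min\{\ql,\ \covM\},
$$
where $\covM$ is the least number of meagre sets covering the real line.

Our main result, Theorem \ref{main}, says that two families of mutually inequivalent pure states, indexed by a set of cardinality less than $\kk$ and having the same kernels term by term, are matched by an element of $\AI(A)$. It also says that this fails at $\kk$, even with $\Aut(A)$ in place of $\AI(A)$, for every $A$ that is not of type I. (If $A$ is of type I, the identity matches any two such families.) Thus the automorphism groups of all separable simple $C^*$-algebras not of type I have the same degree of transitivity on the spectrum.

The theorem is proved in ZFC, but the value of $\kk$ depends on the model. Under Martin's axiom all families of cardinality less than $2^{\aleph_0}$ can be matched, whereas if $2^{\aleph_0}<2^{\aleph_1}$ the countable theorem cannot be improved; see Remark \ref{size}. In every model we obtain a result on families of cardinality $2^{\aleph_0}$, Theorem \ref{cont}. It concerns continuous families over totally disconnected locally compact spaces, and it is the main tool for the positive half of Theorem \ref{main}.

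The intertwining argument follows \cite{FKK,KS}. The amenability used in \cite{KS,KOS} is replaced by a convexity argument of the kind that produces quasi-central approximate units \cite{Arv}, and this allows us to move a compact set of states at once. In section 2 we derive the two theorems from four lemmas. The two analytic lemmas are proved in section 3. In section 4 we show that a small family lies in a continuous family of the required kind, and in section 5 we construct the families that cannot be matched.

\section{Homogeneity}

From now on $A$ is separable and unital; the non-unital cases of our theorems follow by adjoining a unit. We denote by $P(A)$ the pure state space, which is Polish in the weak$^*$ topology, and by $(\pi_\om,\Hil_\om,\Omega_\om)$ the GNS triple of a state $\om$. We write $\vp\sim\psi$ if $\pi_\vp$ and $\pi_\psi$ are equivalent, and $z(\om)$ for the central support of $\om$ in $A^{**}$. Two states are disjoint exactly when their central supports are orthogonal.

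We use the following standard facts \cite{Dix,Ped}. If $\om$ is pure, then $\pi_\om(A)\Omega_\om=\Hil_\om$ and $\ker\om=L_\om+L_\om^*$, where $L_\om=\{x\mid\om(x^*x)=0\}$. Equivalent pure states are conjugate by a unitary $e^{ih}$ with $h\in\sa$, and pure states at norm distance less than $2$ are equivalent. If $\vp,\psi\in P(A)$ and $\ker\pi_\vp=\ker\pi_\psi$, then $\psi$ is a weak$^*$ limit of pure states equivalent to $\vp$.

Our first lemma is a form of \cite[Lemma 2.1]{KS} and \cite[Property 1.2]{KOS} in which both states are allowed to vary. It and the next lemma are proved in section 3.

\begin{lem}\label{local}
Let $\om\in P(A)$, let $\F\subset A$ be finite, and let $\eps>0$. Then $\om$ has an open neighbourhood $W$ in $P(A)$ with the following property. If $\vp,\psi\in W$ and $\vp\sim\psi$, there is an $h\in\sa$ such that $\vp\Ad e^{ih}=\psi$ and $\|[h,a]\|<\eps$ for $a\in\F$.
\end{lem}

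A {\em continuous family} $(\vp_t)_{t\in T}$ will mean a continuous map from a metrizable space $T$ into $P(A)$. For a compactly supported probability measure $\mu$ on $T$ put $\vp_\mu=\int\vp_t\,d\mu(t)$. We call the family {\em strongly disjoint} if $\vp_\mu$ and $\vp_\nu$ are disjoint whenever $\supp\mu\cap\supp\nu=\emptyset$. For discrete $T$ this just means mutual inequivalence. The notion is a non-commutative relative of the orthogonality preserving kernels of \cite{MPW}.

\begin{lem}\label{patch}
Let $(\vp_t)_{t\in K}$ be strongly disjoint, where $K$ is the disjoint union of compact sets $K_1,\dots,K_m$. Let $\F\subset A$ be finite, and let $h_1,\dots,h_m\in\sa$ satisfy $\|[h_j,a]\|<\eps$ for $a\in\F$. For any compact $\G\subset A$ and $\delta>0$ there is an $h\in\sa$ such that $\|h\|\le\max_j\|h_j\|$, $\|[h,a]\|<\eps$ for $a\in\F$, and
$$
\|\pi_{\vp_t}((h-h_j)b)\Omega_{\vp_t}\|<\delta,\quad t\in K_j,\ b\in\G,\ j=1,\dots,m.
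$$
\end{lem}

We say that $X_0,X_1\subset P(A)$ are {\em separated} if there is a bounded sequence $(c_n)$ in $\sa$ such that $\pi_\vp(c_n)\to j1$ weakly for all $\vp\in X_j$, $j=0,1$. This property depends only on the equivalence classes of the states, and it is preserved by automorphisms.

\begin{lem}\label{sep}
A continuous family $(\vp_t)_{t\in T}$ is strongly disjoint if and only if the images of any two disjoint compact sets $K_0,K_1\subset T$ are separated.
\end{lem}
\begin{pf}
If the family is strongly disjoint, apply Lemma \ref{patch} with the elements $0$ on $K_0$ and $1$ on $K_1$, with $\delta=1/n$, and with $\G$ the first $n$ terms of a dense sequence. Conversely, let $(c_n)$ separate the images of $\supp\mu$ and $\supp\nu$. By dominated convergence $\pi_{\vp_\mu}(c_n)\to0$ and $\pi_{\vp_\nu}(c_n)\to1$ weakly, so these representations have no non-zero intertwiner.
\end{pf}

Given $(\F,\eps)$, choose a neighbourhood $W_\om$ of each $\om$ as in Lemma \ref{local}, so small that $|\vp(a)-\psi(a)|<\eps$ for $\vp,\psi\in W_\om$ and $a\in\F$. If $\F=\emptyset$, take $W_\om=P(A)$. Then
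$$
O(\F,\eps)=\bigcup_{\om}W_\om\times W_\om
$$
is a symmetric open neighbourhood of the diagonal of $P(A)^2$.

\begin{lem}\label{step}
Let $(\vp_t)$ and $(\psi_t)$ be continuous families over a totally disconnected compact space $K$, the first being strongly disjoint. Suppose that $\ker\pi_{\vp_t}=\ker\pi_{\psi_t}$ and $(\vp_t,\psi_t)\in O(\F,\eps)$ for all $t$. For any open neighbourhood $O'$ of the diagonal there is an $h\in\sa$ such that
$$
\|[h,a]\|<\eps,\ \ a\in\F,\qquad (\vp_t\Ad e^{ih},\psi_t)\in O',\ \ t\in K.
$$
\end{lem}
\begin{pf}
Fix $t$ and choose $\om$ with $\vp_t,\psi_t\in W_\om$. There is a $\chi\sim\vp_t$ so close to $\psi_t$ that $\chi\in W_\om$ and $(\chi,\psi_t)\in O'$. Lemma \ref{local}, applied to $\vp_t$ and $\chi$, gives an $h$ that works at $t$, and hence on a clopen neighbourhood of $t$. We thus obtain a clopen partition $K_1,\dots,K_m$ of $K$ and elements $h_j\in\sa$ that work on $K_j$.

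By compactness there is a $\delta>0$ such that $(\chi,\psi_t)\in O'$ whenever $t\in K_j$, $\chi\in P(A)$ and $\|\chi-\vp_t\Ad e^{ih_j}\|\le2\delta$. Take $h$ from Lemma \ref{patch} for this $\delta$ and $\G=\{e^{-irh_j}\mid 0\le r\le1,\ 1\le j\le m\}$. Since
$$
e^{-ih}-e^{-ih_j}=-i\int_0^1e^{-i(1-r)h}(h-h_j)e^{-irh_j}\,dr,
$$
we have $\|\pi_{\vp_t}(e^{-ih}-e^{-ih_j})\Omega_{\vp_t}\|\le\delta$ for $t\in K_j$. Hence $h$ works on all of $K$.
\end{pf}

\begin{theo}\label{cont}
Let $A$ be a separable $C^*$-algebra and $T$ a second countable, locally compact, totally disconnected Hausdorff space. Let $(\vp_t)_{t\in T}$ and $(\psi_t)_{t\in T}$ be continuous families with $\ker\pi_{\vp_t}=\ker\pi_{\psi_t}$ for all $t$, and suppose that $(\vp_t)$ is strongly disjoint. Then there is an $\alpha\in\Aut(A)$ with
$$
\vp_t\alpha\sim\psi_t,\quad t\in T,
$$
if and only if $(\psi_t)$ is strongly disjoint. In that case $\alpha$ can be chosen in $\AI(A)$, and so that $\vp_t\alpha=\psi_t$ on any given compact subset of $T$.
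\end{theo}
\begin{pf}
Necessity follows from Lemma \ref{sep}. For the converse, partition $T$ into compact open sets $T_0,T_1,\dots$, possibly empty, with $T_0$ containing the given compact set. Put $K_n=T_0\cup\dots\cup T_n$, and let $(a_j)_{j\ge0}$ be dense in $A$.

We construct unitaries $u_n,v_n,w_n$ and finite sets $\F_n$ so that, with $\vp'_t=\vp_t\Ad w_n$ for $t\in T_n$,
\begin{equation}\label{ind}
(\vp'_t\Ad u_n,\ \psi_t\Ad v_n)\in O(\F_n,2^{-n}),\quad t\in K_n.
\end{equation}
Both families in (\ref{ind}) are strongly disjoint. Indeed, the central support of a finite convex combination is the supremum of the central supports of its terms, and inner automorphisms do not change central supports. We start with $u_0=v_0=w_0=1$ and $\F_0=\emptyset$.

If $n$ is even, put $\F_{n+1}=\{a_j,\,v_n^*a_jv_n\mid j\le n\}$ and $v_{n+1}=v_n$. By Lemma \ref{step} there is an $h_n\in\sa$ with
$$
\|[h_n,a]\|<2^{-n},\quad a\in\F_n,
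$$
such that, for $u_{n+1}=u_ne^{ih_n}$, condition (\ref{ind}) at stage $n+1$ holds for $t\in K_n$. If $n$ is odd, we exchange the roles of the two families. Thus $\F_{n+1}=\{a_j,\,u_n^*a_ju_n\mid j\le n\}$, $u_{n+1}=u_n$ and $v_{n+1}=v_ne^{ih_n}$, with the same conditions on $h_n$.

In either case we then apply Lemma \ref{step} over $T_{n+1}$ with $\F=\emptyset$. It gives a unitary $w$ such that
$$
(\vp_t\Ad(u_{n+1}w),\ \psi_t\Ad v_{n+1})\in O(\F_{n+1},2^{-n-1}),\quad t\in T_{n+1}.
$$
Setting $w_{n+1}=u_{n+1}wu_{n+1}^*$ completes stage $n+1$.

For $r\in[n,n+1]$ let $u(r)=u_ne^{i(r-n)h_n}$ if $n$ is even and $u(r)=u_n$ if $n$ is odd. For even $n>j$ the set $\F_n$ contains $a_j$ and $u_n^*a_ju_n$. So on $[n,n+1]$ the elements $\Ad u(r)(a_j)$ and $\Ad u(r)^*(a_j)$ stay within $2^{-n}$ of their initial values. Therefore $\Ad u(r)$ and its inverse converge pointwise, and $\beta=\lim\Ad u_n$ belongs to $\AI(A)$. Likewise $\gamma=\lim\Ad v_n\in\AI(A)$. By (\ref{ind}) we have $\vp'_t\beta(a_j)=\psi_t\gamma(a_j)$ for all $t$ and $j$. Since $\vp'_t\sim\vp_t$, with equality on $T_0$, the automorphism $\alpha=\beta\gamma^{-1}$ is as required.
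\end{pf}

We now turn to arbitrary families. Recall that $\mathfrak b$ is the least cardinality of a subset of $\N^\N$ that is not bounded in the order of eventual domination. We need three facts from set theory.
\begin{itemize}
\item[(S1)] If $B$ is a Borel set in a Polish space, $X\subset B$ and $|X|<\mathfrak b$, then $X\subset L\subset B$ for some $\sigma$-compact $L$. (A non-empty Borel set is a continuous image of $\N^\N$.)
\item[(S2)] $\covM$ is the least cardinality of a subset of $\N^\N$ such that no $g\in\N^\N$ agrees with each of its members at infinitely many places \cite[Theorem 2.4.1]{BJ}.
\item[(S3)] $\mathfrak q_0\le\mathfrak b$; see \cite[Theorem 2]{BMZ}.
\end{itemize}
Distinct constant sequences are incongruent modulo $\ell^2$. This shows that $\ql$ is well defined and that $\kk\le\ql\le\mathfrak q_0\le\mathfrak b$. The next two lemmas are proved in sections 4 and 5.

\begin{lem}\label{cover}
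Let $(\vp_z)_{z\in Z}$ be a continuous family over a Polish space. If $X\subset Z$, $|X|<\kk$, and the states $\vp_z$, $z\in X$, are mutually inequivalent, then there is a Borel set $B\supset X$ such that $(\vp_z)_{z\in B}$ is strongly disjoint.
\end{lem}

\begin{lem}\label{bad}
The CAR algebra has a set of at most $\kk$ mutually inequivalent pure states that can be partitioned into two subsets which are not separated.
\end{lem}

\begin{theo}\label{main}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item Let $(\vp_i)_{i\in I}$ and $(\psi_i)_{i\in I}$ each be a family of mutually inequivalent pure states, with $\ker\pi_{\vp_i}=\ker\pi_{\psi_i}$ for all $i$. If $|I|<\kk$, there is an $\alpha\in\AI(A)$ such that $\vp_i\alpha\sim\psi_i$ for all $i\in I$. Moreover, one can have $\vp_i\alpha=\psi_i$ on any given finite subset of $I$.
\item If $A$ is not of type I, there are two such families with $|I|=\kk$, all of whose members have the same GNS kernel, which are not matched by any automorphism of $A$.
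\end{enumerate}
\end{theo}
\begin{pf}
(1) Let $Z=P(A)^2$ and $X=\{(\vp_i,\psi_i)\mid i\in I\}$. Applying Lemma \ref{cover} to the two coordinate maps, we find a Borel set $B\supset X$ over which both are strongly disjoint. The function
$$
\vp\mapsto\|\pi_\vp(a)\|=\sup\{|\vp(xay)|\mid \|x\|,\|y\|\le1\}
$$
is lower semicontinuous, so the pairs with equal kernels form a Borel set. We may assume that $B$ is contained in it. Since $|X|<2^{\aleph_0}$, the space $Z$ has a countable base of balls whose boundaries miss $X$. Removing these boundaries, we may also assume that $B$ is zero-dimensional.

By (S1), $X$ is covered by compact sets $L_0\subset L_1\subset\cdots$ in $B$. Each $L_{n+1}\setminus L_n$ is a countable disjoint union of clopen subsets of $L_{n+1}$. So $X$ is covered by countably many disjoint compact subsets of $B$. Their topological sum $T$ maps continuously and injectively into $B$, and therefore both coordinate families are strongly disjoint over $T$. Now apply Theorem \ref{cont}.

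(2) We use Glimm's theorem in the form \cite[Theorem 6.7.3]{Ped}. There are a $C^*$-subalgebra $A_0\subset A$ and a closed projection $q\in A^{**}$, commuting with $A_0$, such that $D=qAq=qA_0$ is isomorphic to the CAR algebra. Put $\Phi(a)=qaq$, and $\hat\om=\om\Phi$ for a state $\om$ of $D$.

The projection $1-q$ is the limit of an increasing net of positive elements of $A$, all annihilated by $\Phi$. Hence $\hat\om(q)=1$, and $\hat\om$ gives a normal extension of $\om$ to $qA^{**}q$. As this holds for every state of $D$, we can identify $qA^{**}q$ with $D^{**}$. Consequently the continuous affine map $\om\mapsto\hat\om$ preserves purity, and $\hat\om,\hat\om'$ are disjoint if and only if $\om,\om'$ are. We also have
\begin{equation}\label{bimod}
\Phi(bab')=\Phi(b)\Phi(a)\Phi(b'),\quad a\in A,\ b,b'\in A_0.
\end{equation}
Since $D$ is simple, (\ref{bimod}) shows that $\ker\pi_{\hat\om}=\{a\mid\Phi(AaA)=0\}$, which does not depend on $\om$. The quotient by this ideal is infinite-dimensional. So if the unit was adjoined, $\hat\om$ restricts to a pure state of the original algebra whenever $\om$ is pure.

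Write $D=\bigotimes_{(k,l)\in\N^2}M_2$. For $x\in\{0,1\}^\N$ let $\rho_x$ be the product state given by the basis vector $e_{x(k)}$ at the site $(k,l)$. A clopen set $U\subset\{0,1\}^\N$ that depends on the first $m$ digits defines, for each $l$, a diagonal projection $p_l$ on the sites $(k,l)$, $k<m$. The sequence $(p_l)$ is central and $\rho_x(p_l)=1_U(x)$, so $\pi_{\rho_x}(p_l)\to1_U(x)1$ strongly. By Lemma \ref{sep} the family $(\rho_x)$ is strongly disjoint, and hence so is $(\hat\rho_x)$.

Let $(\om_i)_{i\in I}$, with $I=I_0\sqcup I_1$, be the states of $D$ given by Lemma \ref{bad}. Choose distinct points $x_i\in\{0,1\}^\N$ with $x_i(0)=j$ for $i\in I_j$, and put $\vp_i=\hat\om_i$ and $\psi_i=\hat\rho_{x_i}$. By Lemma \ref{sep} the sets $\{\psi_i\mid i\in I_j\}$, $j=0,1$, are separated. If an automorphism matched the two families, some sequence $(c_n)$ would separate the sets $\{\vp_i\mid i\in I_j\}$. By (\ref{bimod}), the sequence $(\Phi(c_n))$ would then separate the sets $\{\om_i\mid i\in I_j\}$, a contradiction. Finally $|I|\le\kk$, and equality holds by part (1).
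\end{pf}

Let $\mathfrak{ap}$ be the least cardinality of an almost disjoint family of infinite subsets of a countable set that has a subfamily with the following property: no set has infinite intersection with exactly the members of that subfamily. Let $\mathfrak p$ be the pseudo-intersection number. It is known that $\aleph_1\le\mathfrak p\le\mathfrak{ap}\le\min\{\mathfrak q_0,\covM\}$, and that $\mathfrak p<\mathfrak{ap}$ is consistent; see \cite{Bre,Dow} and the account in \cite{BMZ}.

\begin{rem}\label{size}
We have $\mathfrak{ap}\le\kk\le\mathfrak q_0$. Hence $\kk=2^{\aleph_0}$ under Martin's axiom, $\kk=\aleph_1$ if $2^{\aleph_0}<2^{\aleph_1}$, and $\kk>\mathfrak p$ is consistent. In particular, for each separable simple $A$ not of type I, ZFC does not decide whether $\Aut(A)$ acts $\aleph_1$-transitively on the spectrum of $A$.
\end{rem}

Only $\mathfrak{ap}\le\ql$ needs proof. Let $\Theta\subset[0,1]^\N$ consist of fewer than $\mathfrak{ap}$ mutually incongruent points, and let $\Theta_1\subset\Theta$. Fix $r\in\N$. Put $C_\theta=\{\theta\}$ for $\theta\in\Theta_1$, and $C_\theta=\{\theta'\in[0,1]^\N\mid\|\theta'-\theta\|_2\le r\}$ for the other $\theta\in\Theta$. These compact sets are mutually disjoint. Take finite open covers $\mathcal V_n$ of $[0,1]^\N$ with mesh tending to $0$. The sets
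$$
\{(n,V)\mid V\in\mathcal V_n,\ V\cap C_\theta\ne\emptyset\},\quad\theta\in\Theta,
$$
are infinite and almost disjoint. So some set $S$ has infinite intersection with exactly those indexed by $\Theta_1$. The points lying in $V$ for infinitely many $(n,V)\in S$ form a $G_\delta$ set $G_r\supset\Theta_1$ that misses $C_\theta$ for $\theta\notin\Theta_1$. By (S1) there is a $\sigma$-compact $L$ with $\Theta_1\subset L\subset\bigcap_rG_r$. The saturation of $L$ is $\sigma$-compact and meets $\Theta$ exactly in $\Theta_1$.

\section{Proof of Lemmas \ref{local} and \ref{patch}}

Both proofs rest on the following version of Kaplansky's density theorem.

\begin{lem}\label{kap}
Let $\F\subset A$ be finite, and let $H\in A^{**}$ be self-adjoint with $\|H\|\le c$ and $\|[H,a]\|<\eps$ for $a\in\F$. Then $H$ lies in the $\sigma$-strong closure of the convex set
$$
\{h\in\sa\mid\|h\|\le c,\ \|[h,a]\|<\eps\ \mbox{for } a\in\F\}.
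$$
\end{lem}
\begin{pf}
Choose $\eps'<\eps$ with $\|[H,a]\|\le\eps'$ for $a\in\F$, and a convex $\sigma$-strong neighbourhood $V$ of $H$. By Kaplansky's theorem there are nets $h_\lambda\in V\cap\sa$ and $y_{a,\lambda}\in A$, with $\|h_\lambda\|\le c$ and $\|y_{a,\lambda}\|\le\eps'$, that converge $\sigma$-weakly to $H$ and $[H,a]$ respectively. Then $([h_\lambda,a]-y_{a,\lambda})_{a\in\F}$ tends to $0$ weakly in $\bigoplus_\F A$. By the Hahn--Banach theorem some convex combination of these tuples has norm less than $\eps-\eps'$. The same combination of the $h_\lambda$ lies in $V$ and in the stated set.
\end{pf}

\begin{pf}[Proof of Lemma \ref{patch}.]
Since $\|h\|$ is bounded in advance, we may assume that $\G$ is finite. Let $z_j$ be the supremum of the projections $z(\vp_\mu)$ over all probability measures $\mu$ on $K_j$. The $z_j$ are mutually orthogonal. Hence $H=\sum_jz_jh_j$ satisfies the hypotheses of Lemma \ref{kap} with $c=\max_j\|h_j\|$. Let $(k_\lambda)$ be a net in the convex set of that lemma converging $\sigma$-strongly to $H$, and define $f_\lambda\in C(K)$ by
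$$
f_\lambda(t)=\sum_{b\in\G}\|\pi_{\vp_t}((k_\lambda-h_j)b)\Omega_{\vp_t}\|^2,\quad t\in K_j.
$$
If $\mu$ is a probability measure on $K_j$, then $\vp_\mu(z_j)=1$, and so
$$
\int f_\lambda\,d\mu=\sum_{b\in\G}\vp_\mu(b^*(k_\lambda-H)^2b)\to0.
$$
Thus $f_\lambda\to0$ weakly in $C(K)$, and some convex combination of the $f_\lambda$ has norm less than $\delta^2$. As the square of a norm is convex, the same combination of the $k_\lambda$ is the required $h$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{local}.]
We may assume that $\F=\F^*$. If the lemma fails, there are pairs $\vp_n\sim\psi_n$, with $\vp_n\to\om$ and $\psi_n\to\om$, none of which admits an $h$. Realize $\vp_n$ and $\psi_n$ in an irreducible representation $(\pi_n,\Hil_n)$ by unit vectors
$$
\xi_n\quad\mbox{and}\quad\eta_n=\cos\theta_n\,\xi_n+\sin\theta_n\,\zeta_n,
$$
where $\zeta_n\perp\xi_n$ is a unit vector and $0<\theta_n\le\pi/2$. Let $J_n:\C^2\to\Hil_n$ be the isometry sending the standard basis to $\xi_n,\zeta_n$, and let $\sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. If $h\in\sa$ and $\pi_n(h)J_n=\theta_nJ_n\sigma$, then $\pi_n(e^{-ih})\xi_n=\eta_n$, that is, $\vp_n\Ad e^{ih}=\psi_n$.

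It suffices to find, along a subsequence, $h_n\in\sa$ such that
\begin{equation}\label{goal}
\|[h_n,a]\|<\eps/2,\ \ a\in\F,\qquad\|\pi_n(h_n)J_n-\theta_nJ_n\sigma\|\to0.
\end{equation}
To see this, put $P=J_nJ_n^*$ and $R=\theta_nJ_n\sigma J_n^*-\pi_n(h_n)$. The self-adjoint operator $RP+PR(1-P)$ agrees with $R$ on the range of $P$, and its norm tends to $0$. By Kadison's transitivity theorem there are $k_n\in\sa$ with $\|k_n\|\to0$ and $\pi_n(h_n+k_n)J_n=\theta_nJ_n\sigma$. For large $n$ the element $h_n+k_n$ gives a contradiction.

If $\liminf\theta_n=0$, take $h_n=0$. Suppose then that $\inf\theta_n>0$. For $x\in L_\om$ both $\|\pi_n(x)\xi_n\|$ and $\|\pi_n(x)\eta_n\|$ tend to $0$, and hence so does $\|\pi_n(x)\zeta_n\|$. Since $A=\C1+L_\om+L_\om^*$, we obtain
\begin{equation}\label{lim}
\|\pi_n(x)J_n\|\to0,\ \ x\in L_\om,\qquad J_n^*\pi_n(a)J_n\to\om(a)1,\ \ a\in A.
\end{equation}

By \cite[Lemma 3.2]{KS} there is a finite-rank operator $Q$ on $\Hil_\om$ with $0\le Q\le1$, $Q\Omega_\om=\Omega_\om$, and $\|[Q,\pi_\om(a)]\|<\eps/4$ for $a\in\F$. Let $E$ be the finite-dimensional span of $Q\Hil_\om$ and the spaces $\pi_\om(a)Q\Hil_\om$, $a\in\F$. Choose a linear map $v\mapsto x_v$ of $E$ into $A$ with $\pi_\om(x_v)\Omega_\om=v$ and $x_{\Omega_\om}=1$. Define $V_n:\Hil_\om\otimes\C^2\to\Hil_n$ to be zero on $E^\perp\otimes\C^2$ and
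$$
V_n(v\otimes c)=\pi_n(x_v)J_nc,\quad v\in E,\ c\in\C^2.
$$
By (\ref{lim}), $V_n^*V_n$ converges in norm to the projection onto $E\otimes\C^2$. For $a\in\F$ and $v\in Q\Hil_\om$ we have $ax_v-x_{\pi_\om(a)v}\in L_\om$, so (\ref{lim}) also gives
$$
\|\pi_n(a)V_n(Q\otimes\sigma)-V_n(\pi_\om(a)Q\otimes\sigma)\|\to0.
$$
Put $S_n=\theta_nV_n(Q\otimes\sigma)V_n^*$. Using the last relation for $a$ and for $a^*$, we get
$$
\limsup_n\|[S_n,\pi_n(a)]\|\le\frac\pi2\|[Q,\pi_\om(a)]\|<\frac\eps2,\quad a\in\F.
$$
Since $J_nc=V_n(\Omega_\om\otimes c)$, we also have $\|S_nJ_n-\theta_nJ_n\sigma\|\to0$. Regard $S_n$ as an element of the direct summand $\B(\Hil_n)$ of $A^{**}$. For large $n$, Lemma \ref{kap} gives $h_n\in\sa$ with $\|[h_n,a]\|<\eps/2$ for $a\in\F$ and $\|(\pi_n(h_n)-S_n)J_n\|<1/n$. This proves (\ref{goal}).
\end{pf}

\section{Proof of Lemma \ref{cover}}

Lemma \ref{cover} follows by applying the next two lemmas in turn. The chain distances in the first proof are an idea from Rosendal's work on $K_\sigma$ equivalence relations \cite{Ros}.

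\begin{lem}\label{trans}
Under the hypotheses of Lemma \ref{cover}, there is a $\sigma$-compact set $L$ with $X\subset L\subset Z$ such that the states $\vp_z$, $z\in L$, are mutually inequivalent.
\end{lem}
\begin{pf}
Write $z\sim z'$ for $\vp_z\sim\vp_{z'}$, and fix a countable base $\mathcal V$ of $Z$. By (S1) there are compact sets $Y_0\subset Y_1\subset\cdots$ whose union $Y$ contains $X$. Let $(w_j)$ be dense in $\U(A)$. Let $R_k$ be the set of $(z,z')\in Y_k^2$ such that, for some $j\le k$,
$$
\|\vp_z\Ad w_j-\vp_{z'}\|\le1\quad\mbox{or}\quad\|\vp_{z'}\Ad w_j-\vp_z\|\le1.
$$
The norm is weak$^*$ lower semicontinuous, so the $R_k$ are compact. They are symmetric, and they increase to the relation $\sim$ on $Y$.

For closed $C\subset Z$, let $d_k(z,C)\in\{0,1,\dots,\infty\}$ be the least number of $R_k$-steps leading from $z$ to $C$. Each set $\{z\mid d_k(z,C)\le m\}$ is the union of $C$ and a compact set. Thus
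$$
f_{k,C}(z)=\min\{1,\,2^{-k}d_k(z,C)\}
$$
is a Borel function, and $|f_{k,C}(z)-f_{k,C}(z')|\le2^{-k}$ for $(z,z')\in R_k$.

Let $z,z'$ be distinct points of $X$. The points within $2^k$ steps of $z'$ form a compact set that does not contain $z$. So for every $k$ there is a $V\in\mathcal V$ with $f_{k,\overline V}(z)=0$ and $f_{k,\overline V}(z')=1$. There are fewer than $\covM$ pairs $(z,z')$. By (S2) we can therefore choose one sequence $(V_k)$ in $\mathcal V$ such that, for each pair, $V_k$ has this property for infinitely many $k$. Consider the Borel map
$$
g:Y\to[0,1]^\N,\qquad g(z)=(f_{k,\overline{V_k}}(z))_k.
$$
It sends equivalent points to congruent sequences, and distinct points of $X$ to incongruent ones.

Since $|X|<\ql$, for each $V\in\mathcal V$ there is a saturated $F_\sigma$ set $B_V$ with $g(X)\cap B_V=g(X\cap V)$. The set
$$
B=\{z\in Y\mid\mbox{for all } V\in\mathcal V,\ \ z\in V\Leftrightarrow g(z)\in B_V\}
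$$
is Borel and contains $X$. Equivalent points of $B$ belong to the same members of $\mathcal V$, and so are equal. Now apply (S1) to $X\subset B$.
\end{pf}

\begin{lem}\label{thin}
Let $(\vp_z)_{z\in L}$ be a continuous family of mutually inequivalent pure states over a $\sigma$-compact metric space $(L,d)$. If $X\subset L$ and $|X|<\covM$, there is a $G_\delta$ subset $B\supset X$ of $L$ over which the family is strongly disjoint.
\end{lem}
\begin{pf}
Write $L$ as an increasing union of compact sets $K_k$, and let $(b_j)$ be dense in $A$. For $z\in L$ put $e_z=1-\sum_{m\ge1}2^{-m}x_m^*x_m$, where $(x_m)$ is dense in the unit ball of $L_{\vp_z}$. Then $0\le e_z\le1$ and $\vp_z(e_z)=1$. In any representation, a unit vector fixed by $e_z$ is annihilated by $L_{\vp_z}$, and so it defines the state $\vp_z$. Hence $\pi_{\vp_y}(e_z^n)\to0$ strongly for $y\ne z$. By Dini's theorem, for each $k\ge1$ some power $e_{z,k}$ of $e_z$ satisfies
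\begin{equation}\label{dini}
\vp_y(b_j^*e_{z,k}b_j)\le2^{-k}\quad\mbox{if } j\le k,\ y\in K_k,\ d(y,z)\ge1/k.
\end{equation}
The set
$$
U_{z,k}=\{y\in L\mid d(y,z)<1/k,\ \vp_y(e_{z,k})>1-2^{-k}\}
$$
is an open neighbourhood of $z$, and for each $k$ countably many of these sets cover $L$. By (S2) we can choose points $z_k$ so that every point of $X$ lies in $U_k=U_{z_k,k}$ for infinitely many $k$. Let $B=\bigcap_n\bigcup_{k\ge n}U_k$, and write $p_k=e_{z_k,k}$.

Let $\mu,\nu$ be probability measures with disjoint compact supports in $B$. The central support of a countable convex combination is the supremum of those of its terms. We may therefore assume that both supports lie in a single $K_m$. Let $S=\{k\mid U_k\cap\supp\mu\ne\emptyset\}$. For all large $k\in S$ the point $z_k$ has distance at least $1/k$ from $\supp\nu$, so (\ref{dini}) gives $\vp_\nu(b_j^*p_kb_j)\le2^{-k}$ for $j\le k$.

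Choose finite sets $S_n\subset S\cap[2n,\infty)$ with $\mu(\bigcup_{k\in S_n}U_k)>1-1/n$, and put
$$
s_n=\sum_{k\in S_n}p_k,\qquad c_n=s_n(s_n+2^{-n})^{-1}.
$$
Since $0\le c_n\le2^ns_n$, we have $\vp_\nu(b_j^*c_nb_j)\le2^{1-n}$ for each $j$ and all large $n$. On the other hand, $s\mapsto s/(s+2^{-n})$ is operator monotone, so $c_n\ge(1+2^{-n})^{-1}p_k$ for $k\in S_n$. This gives $\vp_\mu(c_n)\to1$. A $\sigma$-weak cluster point $c$ of $(c_n)$ therefore satisfies $0\le c\le1-z(\vp_\nu)$ and $\vp_\mu(c)=1$. Hence $\vp_\mu$ and $\vp_\nu$ are disjoint.
\end{pf}

\begin{rem}
Consider two continuous families of mutually inequivalent pure states over the Cantor set, with the same kernels term by term. Lemma \ref{thin}, with $X$ countable and dense, shows that both are strongly disjoint over a dense $G_\delta$ set. By Theorem \ref{cont} they can be matched over a smaller Cantor set. Compare \cite{BM} for families of measures.
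\end{rem}

\section{Proof of Lemma \ref{bad}}

Let $D$ be the CAR algebra and $\tau$ its tracial state. We also write $\tau$ for the normalized trace of any tensor factor. Product states will suffice when $\kk=\ql$. In the other case we need inequivalent pure states whose averages are close to the trace, and we construct these first.

Given integers $b_0,b_1,\ldots\ge2$, put
$$
Z=\prod_{j\ge0}\{0,\dots,b_j-1\},\qquad\Sigma_n=\prod_{j<n}\{0,\dots,b_j-1\},
$$
$$
d_0=2,\qquad d_{n+1}=d_n^{\,2|\Sigma_{n+1}|},\qquad m_n=4^nd_n^2.
$$
Note that $m_n$ depends only on $b_0,\dots,b_{n-1}$. A {\em thick tree} with stem $s\in\Sigma_N$ is obtained by starting at $s$ and selecting, for each node of length $n\ge N$ already selected, exactly $m_n$ immediate successors. Its branches form a closed subset of $Z$. The {\em measure} of the tree is the probability measure on this set that divides the mass of each node equally among its selected successors.

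The construction below iterates the quantum one-time pad \cite{AMTW}. Half of each entangled pair is scrambled by a key that is read from the next pair.

\begin{lem}\label{hash}
There are a continuous family $(\om_x)_{x\in Z}$ of mutually inequivalent pure states of $D$ and unital matrix subalgebras $D_N\subset D$ with the following property. If $\mu$ is the measure of a thick tree with stem of length $N$, then
$$
\|\om_\mu-\rho\otimes\tau\|\le2^{1-N}
$$
for some state $\rho$ of $D_N$, where $D=D_N\otimes(D_N'\cap D)$.
\end{lem}
\begin{pf}
Let $E_n=M_{d_n}$, and let $\mathcal W_n\subset E_n$ be the set of the $d_n^2$ Weyl unitaries. Then
\begin{equation}\label{weyl}
d_n^{-2}\sum_{W\in\mathcal W_n}WaW^*=\tau(a)1,\quad a\in E_n.
\end{equation}
Let $\Gamma_{n+1}$ be the set of all maps $\Sigma_{n+1}\to\mathcal W_n$, and put $F_{n+1}=\B(\ell^2(\Gamma_{n+1}))\cong M_{d_{n+1}}$, with minimal diagonal projections $q_r$, $r\in\Gamma_{n+1}$. We write $\mathbb E_r$ for the uniform average over $\Gamma_{n+1}$. With respect to it, the values of $r$ at distinct nodes are independent and uniformly distributed. Every $d_n$ is a power of $2$, so we can write
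$$
D=\bigotimes_{n\ge0}(E_n\otimes F_{n+1}),\qquad D_N=\bigotimes_{n<N}(E_n\otimes F_{n+1}).
$$

Let $\chi$ be the product of a pure state of $E_0$ and maximally entangled pure states of the algebras $F_n\otimes E_n$, $n\ge1$. If $p_n\in F_n\otimes E_n$ is the support of the $n$-th of these, then $({\rm id}\otimes\tau)(p_n)=d_n^{-2}1$. Moreover,
\begin{equation}\label{prod}
\chi|_{D_{n+1}}=\chi|_{D_n\otimes E_n}\otimes\tau.
\end{equation}
For $s\in\Sigma_{n+1}$ and $x\in Z$ define
$$
V_s=\sum_{r\in\Gamma_{n+1}}r(s)\otimes q_r\in E_n\otimes F_{n+1},\qquad
\gamma_x=\bigotimes_{n\ge0}\Ad V_{x|(n+1)},\qquad\om_x=\chi\gamma_x.
$$
Each $\om_x$ is pure. Its restriction to $D_n$ depends only on $s=x|n$, and we denote it by $\om_s$. In particular the family is continuous.

Let $x\ne y$, and let $n\ge1$ be so large that $s=x|(n+1)$ and $s'=y|(n+1)$ differ. Put $e_n=\gamma_x^{-1}(p_n)$, so that $\om_x(e_n)=1$. We have
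$$
\gamma_y(e_n)=\Ad(V_{y|n}V_{x|n}^*)\Big(\sum_r\Ad(r(s')r(s)^*)(p_n)\otimes q_r\Big),
$$
where $V_{y|n}V_{x|n}^*\in D_n$. Apply $\tau$ to the factor $F_{n+1}$. Since $r(s')$ and $r(s)$ are independent, (\ref{weyl}) shows that the result is $d_n^{-2}1$. So $\om_y(e_n)=d_n^{-2}\le1/4$ by (\ref{prod}). As $(e_n)$ is a central sequence, $\om_x$ and $\om_y$ are not unitarily conjugate, and hence are inequivalent.

Next let $s\in\Sigma_n$, and let $s_1,\dots,s_m$ be distinct immediate successors of $s$, with $m=m_n$. Choose $x$ extending $s$, and let $\rho'$ be the state $\chi\circ(\gamma_x|_{D_n}\otimes{\rm id})$ of $D_n\otimes E_n$. It extends $\om_s$. For $a\in D_{n+1}$ let $a_r\in D_n\otimes E_n$ be the diagonal entries of $a$ with respect to the $q_r$. By (\ref{prod}) and (\ref{weyl}),
\begin{align*}
\om_{s_l}(a)&=\mathbb E_r\,\rho'(r(s_l)a_rr(s_l)^*),\\
(\om_s\otimes\tau)(a)&=\mathbb E_r\,d_n^{-2}\sum_{W\in\mathcal W_n}\rho'(Wa_rW^*).
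\end{align*}
Let $\nu_r(W)$ be the proportion of indices $l$ with $r(s_l)=W$. As a function of $r$, it has mean $d_n^{-2}$ and variance at most $d_n^{-2}/m$. Therefore
$$
\Big\|\frac1m\sum_{l=1}^m\om_{s_l}-\om_s\otimes\tau\Big\|
\le\sum_{W\in\mathcal W_n}\mathbb E_r|\nu_r(W)-d_n^{-2}|\le\frac{d_n}{\sqrt{m_n}}=2^{-n}.
$$
For the measure $\mu$ of a thick tree with stem $s\in\Sigma_N$, it follows that
$$
\big\|\om_\mu|_{D_{n+1}}-\om_\mu|_{D_n}\otimes\tau\big\|\le2^{-n},\quad n\ge N.
$$
Summing over $n$ proves the lemma with $\rho=\om_s$.
\end{pf}

\begin{lem}\label{tree}
Suppose that $\covM<\mathfrak b$. Then $(b_n)$ can be chosen so that $Z$ has two disjoint subsets $Z_0,Z_1$, of cardinality at most $\covM$, with the following property. If $Z_0$ or $Z_1$ is covered by countably many closed sets, one of these sets contains all the branches of some thick tree.
\end{lem}
\begin{pf}
Take a family $\mathcal A\subset\N^\N$ of cardinality $\covM$ as in (S2). Partition $\N$ into intervals $I_k$ of length $k\ge1$, and replace each $f\in\mathcal A$ by $(f|I_k)_k$, identifying $\N^{I_k}$ with $\N$. Given sets $S(k)\subset\N^{I_k}$ with $|S(k)|\le k$, there is a $g$ that agrees with the $j$-th member of $S(k)$ at the $j$-th point of $I_k$. Hence the new family $\mathcal A'$ has a member $f$ with $f(k)\notin S(k)$ for all large $k$. Since $|\mathcal A'|<\mathfrak b$, after changing finitely many values of each member we may assume that $f(k)<\beta(k)$ for all $f\in\mathcal A'$ and all $k$, where $\beta\ge2$ is a fixed function.

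Recursively choose $k_0<k_1<\cdots$ with $k_n\ge(n+1)m_n|\Sigma_n|$, and put $b_n=\beta(k_n)$. For $j=0,1$ let $Z_j$ consist of the sequences $(j,f(k_1),f(k_2),\dots)$ with $f\in\mathcal A'$. Then:
\begin{itemize}
\item[$(*)$] whenever $|S(n)|\le k_n$ for all $n$, some $x\in Z_j$ satisfies $x(n)\notin S(n)$ for all large $n$.
\end{itemize}

Let $C\subset Z$ be closed, and suppose that there is no thick tree all of whose branches lie in $C$. Let $\mathcal T_0$ be the set of initial segments of points of $C$. Let $\mathcal T_{l+1}$ consist of those $s\in\mathcal T_l$ that have at least $m_{|s|}$ immediate successors in $\mathcal T_l$. A node $s\in\bigcap_l\mathcal T_l$ would have at least $m_{|s|}$ immediate successors in $\bigcap_l\mathcal T_l$, and this would produce a thick tree with branches in $C$. So each $s\in\mathcal T_0$ has a finite rank, namely the largest $l$ with $s\in\mathcal T_l$.

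Fewer than $m_{|s|}$ immediate successors of $s$ have rank at least that of $s$. Let $S_C(n)$ be the set of last entries of all such successors, as $s$ runs through $\mathcal T_0\cap\Sigma_n$. Then $|S_C(n)|\le m_n|\Sigma_n|$. The rank cannot decrease strictly forever along a point $x\in C$, so $x(n)\in S_C(n)$ for infinitely many $n$. If $Z_j$ were covered by such sets $C_0,C_1,\dots$, then $S(n)=\bigcup_{l\le n}S_{C_l}(n)$ would contradict $(*)$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{bad}.]
Suppose first that $\kk=\ql$. For $\theta\in[0,1]^\N$ let $\vp_\theta$ be the product state of $D=\bigotimes M_2$ given by the vectors $(\cos\theta_n,\sin\theta_n)$. By von Neumann's criterion \cite{vN}, $\vp_\theta\sim\vp_{\theta'}$ if and only if $\sum_n(1-\cos(\theta_n-\theta'_n))<\infty$, that is, if and only if $\theta-\theta'\in\ell^2$.

Take a set $\Theta$ of $\ql$ mutually incongruent points, and a subset $\Theta_1$ that is not the trace of a saturated $F_\sigma$ set. Suppose that $(c_n)$ separates the states indexed by $\Theta\setminus\Theta_1$ from those indexed by $\Theta_1$, the limit being $1$ on the latter. The set
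$$
B=\{\theta\mid\liminf_n\vp_\theta(wc_nw^*)>1/2\ \mbox{for some } w\in\U(D)\}
$$
is saturated, and $B\cap\Theta=\Theta_1$. It is $F_\sigma$, because $w$ may be restricted to a countable dense set. This is a contradiction.

Suppose now that $\kk=\covM<\ql$. Then $\covM<\mathfrak b$, so we can take $Z_0,Z_1$ from Lemma \ref{tree} and $(\om_x)$ from Lemma \ref{hash}. Assume that $(c_n)$ separates $\{\om_x\mid x\in Z_0\}$ from $\{\om_x\mid x\in Z_1\}$, and fix $j\in\{0,1\}$. The set
$$
B_j=\{x\in Z\mid\pi_{\om_x}(c_n)\to j1\ \mbox{weakly}\}
$$
is Borel and contains $Z_j$. By (S1), $Z_j$ is covered by countably many compact subsets of $B_j$. Hence $B_j$ contains all the branches of a thick tree. Passing to the part of the tree above one of its nodes, we can make the length $N$ of the stem as large as we please.

Let $\mu$ be the measure of this tree, and let $\om'$ be the Haar average of $\om_\mu\Ad w$ over $w\in\U(D_N)$. By dominated convergence $\om'(c_n)\to j$, and by Lemma \ref{hash} we have $\|\om'-\tau\|\le2^{1-N}$. Since $N$ is arbitrarily large, $\tau(c_n)\to j$. This cannot hold for both $j=0$ and $j=1$.
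\end{pf}

\begin{rem}
Lemma \ref{hash} also shows, with no assumption on cardinals, that mutual inequivalence cannot replace strong disjointness in Theorem \ref{cont}. Choose $b_n=m_n$ recursively. Every $s\in\Sigma_2$ is then the stem of a thick tree. For its measure $\mu$, the state $\om_\mu$ is within $1/2$ of a state dominated by a multiple of $\tau$. As $\tau$ is factorial, $z(\om_\mu)\ge z(\tau)$ for each of these stems. So the Cantor family $(\om_x)$ is not strongly disjoint, and it cannot be matched with any strongly disjoint family.
\end{rem}

We have not determined whether $\kk$ equals a previously named cardinal, such as $\min\{\mathfrak q_0,\covM\}$. Nor have we determined whether total disconnectedness can be dropped from Theorem \ref{cont}.

\small
\begin{thebibliography}{99}
\bibitem{AW} C. Akemann and N. Weaver, Consistency of a counterexample to Naimark's problem, Proc. Natl. Acad. Sci. USA 101 (2004), 7522--7525.
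\bibitem{AMTW} A. Ambainis, M. Mosca, A. Tapp, and R. de Wolf, Private quantum channels, in: Proc. 41st IEEE Symposium on Foundations of Computer Science (2000), 547--553.
\bibitem{Arv} W. Arveson, Notes on extensions of $C^*$-algebras, Duke Math. J. 44 (1977), 329--355.
\bibitem{BMZ} T. Banakh, M. Machura, and L. Zdomskyy, On critical cardinalities related to $Q$-sets, arXiv:1306.0204.
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, {\em Set theory: on the structure of the real line}, A K Peters, 1995.
\bibitem{Bre} J. Brendle, Dow's principle and $Q$-sets, Canad. Math. Bull. 42 (1999), 13--24.
\bibitem{BM} J.P. Burgess and R.D. Mauldin, Conditional distributions and orthogonal measures, Ann. Probab. 9 (1981), 902--906.
\bibitem{CF} D. Calder\'on and I. Farah, Can you take Akemann--Weaver's $\diamondsuit_{\aleph_1}$ away?, arXiv:2006.06886.
\bibitem{Dix} J. Dixmier, {\em $C^*$-algebras}, North-Holland, 1977.
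\bibitem{Dow} A. Dow, On compact separable radial spaces, Canad. Math. Bull. 40 (1997), 422--432.
\bibitem{FKK} H. Futamura, N. Kataoka, and A. Kishimoto, Homogeneity of the pure state space for separable $C^*$-algebras, Internat. J. Math. 12 (2001), 813--845.
\bibitem{KOS} A. Kishimoto, N. Ozawa, and S. Sakai, Homogeneity of the pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46 (2003), 365--372; arXiv:math/0110152.
\bibitem{KS} A. Kishimoto and S. Sakai, Homogeneity of the pure state space for the separable nuclear $C^*$-algebras, arXiv:math/0104258.
\bibitem{MPW} R.D. Mauldin, D. Preiss, and H. von Weizs\"acker, Orthogonal transition kernels, Ann. Probab. 11 (1983), 970--988.
\bibitem{vN} J. von Neumann, On infinite direct products, Compositio Math. 6 (1939), 1--77.
\bibitem{Ped} G.K. Pedersen, {\em $C^*$-algebras and their automorphism groups}, Academic Press, 1979.
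\bibitem{Pow} R.T. Powers, Representations of uniformly hyperfinite algebras and their associated von Neumann rings, Ann. of Math. 86 (1967), 138--171.
\bibitem{Ros} C. Rosendal, Cofinal families of Borel equivalence relations and quasiorders, J. Symbolic Logic 70 (2005), 1325--1340.
\bibitem{Vac} A. Vaccaro, Trace spaces of counterexamples to Naimark's problem, arXiv:1711.05845.
\end{thebibliography}
\end{document}
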